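\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\ka}{\mathfrak a}
\newcommand{\cc}{\mathbf c}
\newcommand{\ep}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title[Matsumoto--Yor process and large multiplicities]{The Matsumoto--Yor process and Heckman--Opdam processes with large multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bougerol obtained the Matsumoto--Yor process as a limit of radial processes on hyperbolic spaces of large dimension. We extend this limit to every irreducible root system, when any set of multiplicities tends to infinity. The convergence holds in total variation for the whole trajectory after any positive time, and we find its exact order. The generator of the limit is identified. This settles the cases $SO(p,q)$ and $Sp(p,q)$ left open by Bougerol, and shows that O'Connell's Whittaker process is a limit of the same kind.
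\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R_t$ be the radial part of the Brownian motion at the bottom of the spectrum on the hyperbolic space $\HH_q$. Bougerol \cite{B} proved that, as $q\to\infty$, $R_t-\log q$ converges in distribution to the logarithm of the Matsumoto--Yor process
$$\eta_t=\int_0^te^{2B_s-B_t}\,ds,$$
where $B$ is a standard Brownian motion. Our purpose is to give this theorem a general and sharp form.

In a first part we replace $R$ by the Heckman--Opdam process of an irreducible root system, with any drift, started at the origin. Each multiplicity either is a fixed positive number or tends to infinity, at an arbitrary speed. We construct a limit diffusion and determine, up to constants, the total variation distance between the two trajectories on $[t,\infty)$, for $t>0$ (Theorem \ref{main}). On $\HH_q$ this distance is of order $1/q$ for $R_s-\log q$. It is of order $1/q^2$ for
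$$R_{s-2/q}-\log(q-2),$$
and no other translation of space and time does better.

In a second part we return to the series $SO(p,q)$, $SU(p,q)$, $Sp(p,q)$. The generator of the limit was found in \cite{B} for $SU(p,q)$, where the spherical functions are determinants. We obtain it in the three cases. When all the multiplicities of a reduced root system are large, we find the generator of the Whittaker processes of O'Connell \cite{OC1} and Chhaibi \cite{Ch}.

Matrix versions of the Matsumoto--Yor theorem have been proved by Rider and Valk\'o \cite{RV}, O'Connell \cite{OC2}, and Chhaibi and Defosseux \cite{CD}. They are driven by an isotropic Brownian motion with a scalar drift, which is not at the bottom of the spectrum when $p\ge2$. For other drifts, \cite[Section 5]{OC2} gives the intertwining relation and a conditional statement. The limits of Hamiltonians and eigenfunctions that we meet go back to Inozemtsev \cite{I}, Shimeno \cite{Sh}, Oshima and Shimeno \cite{OS}, and van Diejen and Emsiz \cite{DE}. These works do not deal with processes, whose starting point is here sent to infinity.

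For that purpose we need error bounds for the eigenfunctions and the heat kernel which hold on the whole state space. They are proved in an appendix.

\section{The Matsumoto--Yor process in large dimension}

We begin with the two results that we build on. The Macdonald function is denoted by $K_\lambda$.

\begin{theorem}[Matsumoto and Yor, \cite{MY}]
The process $\log\eta_t$, $t>0$, is a diffusion with generator $\frac12\frac{d^2}{dx^2}+(\frac d{dx}\log K_0(e^{-x}))\frac d{dx}$.
\end{theorem}

Let $\theta=1,2,4$ for $SO(p,q)$, $SU(p,q)$, $Sp(p,q)$ respectively. On the corresponding symmetric space, let $R_t\in\R^p$ be the radial part of the Brownian motion at the bottom of the spectrum, started at the origin. Let $l_t$ be the Brownian motion on lower triangular $p\times p$ matrices defined in \cite[Sections 4.5 and 4.7]{B}. Let $\eta_t$ be the vector of singular values of $l_t^{-1}\int_0^tl_sl_s^*\,ds$. For $p=1$ this is the Matsumoto--Yor process. We put $\mathbf 1=(1,\dots,1)$.

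\begin{theorem}[Bougerol, \cite{B}]\label{boug}
As $q\to\infty$, the finite dimensional distributions of $R_t-\log(\theta q)\mathbf 1$, $t>0$, converge to those of $\log\eta_t$.
\end{theorem}

It is asked in \cite[Section 5.1]{B} whether the generator of this limit is $\frac12\Psi^{-1}\circ H_T\circ\Psi$ for some ground state $\Psi$ of
\begin{equation}\label{HT}
H_T=\sum_{j=1}^p\Big(\frac{\partial^2}{\partial x_j^2}-e^{-2x_j}\Big)-\sum_{j<k}\frac{\theta(\theta-2)}{2\sinh^2(x_j-x_k)}.
\end{equation}
This is proved there for $\theta=2$ and for $p=1$.

\section{Heckman--Opdam processes with large multiplicities}

\subsection{Hypergeometric functions}
Let $\Sigma$ be an irreducible root system, possibly not reduced, spanning a Euclidean space $\ka$ of dimension $p$. We write $\alpha(x)=\langle\alpha,x\rangle$, extended bilinearly, $\lambda^2=\langle\lambda,\lambda\rangle$ and $\lambda_\alpha=\langle\lambda,\alpha\rangle/|\alpha|^2$. We denote by $\Sigma^+$, $\Sigma_0^+$ and $\Pi$ the positive, the positive indivisible and the simple roots, by $W$ the Weyl group, and by $\ka^+$ the open chamber.

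Let $m:\Sigma\to(0,\infty)$ be $W$-invariant, with $m_{2\alpha}=0$ when $2\alpha\notin\Sigma$. Put $M_\alpha=m_\alpha+2m_{2\alpha}-2$ and, with $\alpha$ running over $\Sigma^+$,
$$\varrho=\frac12\sum m_\alpha\alpha,\qquad \delta=\prod(2\sinh\alpha)^{m_\alpha},\qquad L=\Delta+\sum m_\alpha\coth\alpha\;\partial_\alpha .$$
One has $\delta^{1/2}\circ(L+|\varrho|^2)\circ\delta^{-1/2}=\Delta-V$ (see \cite{HS}), where
$$V=\sum_{\alpha\in\Sigma^+}\frac{|\alpha|^2m_\alpha M_\alpha}{4\sinh^2\alpha}=\sum_{\alpha\in\Sigma_0^+}\sum_{j\ge1}v_{\alpha,j}e^{-2j\alpha}.$$
Expanding the terms of $\alpha$ and $2\alpha$ gives
\begin{equation}\label{coef}
v_{\alpha,j}=\begin{cases}j|\alpha|^2m_\alpha M_\alpha&\text{for $j$ odd},\\ \frac j2|\alpha|^2(m_\alpha^2+M_\alpha^2-4)&\text{for $j$ even}.\end{cases}
\end{equation}

Let $\mathcal L=2\mathbb N\Pi$. For a series $v=\sum_{\mu\in\mathcal L\setminus0}v_\mu e^{-\mu}$ we put $\bar v=\sum|v_\mu|e^{-\mu}$. The Harish-Chandra solution of $(\Delta-v)\Phi=\lambda^2\Phi$ is
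$$\Phi_v(\lambda,x)=\sum_{\mu\in\mathcal L}\Gamma_\mu e^{(\lambda-\mu)(x)},\qquad\Gamma_0=1,\qquad\langle\mu,\mu-2\lambda\rangle\Gamma_\mu=\sum_{\mu'\ne0}v_{\mu'}\Gamma_{\mu-\mu'}.$$

We use the following properties of the Heckman--Opdam hypergeometric function $\varphi_\lambda$. See \cite[Part I, Chapter 4]{HS} and \cite{NPP} for (i) and (iii), and \cite[Section 3]{S1} for (ii).
\begin{enumerate}
\item[(i)] $\varphi_\lambda(r)$ is $W$-invariant and holomorphic in $(\lambda,r)$ for $\lambda\in\ka_{\mathbb C}$ and $|\operatorname{Im}r|<y_0$, where $y_0\in(0,1)$ does not depend on $m$. It satisfies $\varphi_\lambda(0)=1$ and $L\varphi_\lambda=(\lambda^2-|\varrho|^2)\varphi_\lambda$.
\item[(ii)] For $\nu\in\ka$, $\varphi_\nu>0$ and $\nabla\log\varphi_\nu$ is bounded on $\ka$. For real $r$, $|\varphi_\lambda(r)|\le e^{|\re\lambda||r|}\varphi_0(r)$. The function $e^\varrho\varphi_0$ has polynomial growth on $\ka^+$.
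\item[(iii)] For generic $\lambda$, $\delta^{1/2}\varphi_\lambda=\sum_{w\in W}\cc(w\lambda)\Phi_V(w\lambda,\cdot)$ on $\ka^+$. Here $\cc(\varrho)=1$ and $\cc$ is a positive multiple of
\begin{equation}\label{cfun}
\prod_{\alpha\in\Sigma_0^+}\frac{2^{-\lambda_\alpha}\Gamma(\lambda_\alpha)}{\Gamma(\frac{\lambda_\alpha}2+\frac{m_\alpha+2}4)\,\Gamma(\frac{\lambda_\alpha}2+\frac{M_\alpha+2}4)}.
\end{equation}
\end{enumerate}

\subsection{Ground state processes}
The radial Heckman--Opdam process is the diffusion on $\overline{\ka^+}$ with generator $L/2$. From every starting point it is the unique solution of the associated stochastic differential equation. It is reversible with respect to $\delta\,dr$ and spends no time on the walls \cite[Sections 2--4]{S2}.

We fix $\nu\in\overline{\ka^+}$.

\begin{definition}
The process $R$ is the Doob transform of this diffusion by $\varphi_\nu$, started at $0$. Its generator is $\frac12L+\nabla\log\varphi_\nu\cdot\nabla$.
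\end{definition}

For $\nu=0$ and the multiplicities of a symmetric space, this is the process of Theorem \ref{boug}. By the inversion formula \cite{Op,S1}, the density of $R_t$ on $\ka^+$ is
\begin{equation}\label{heat}
\frac{e^{-t|\nu|^2/2}\,\delta(r)\varphi_\nu(r)}{(2\pi)^p|W|}\int_\ka e^{-t|\xi|^2/2}\varphi_{i\xi}(r)\frac{d\xi}{|\cc(i\xi)|^2}.
\end{equation}

\subsection{Large multiplicities}\label{large}
On some $W$-orbits of $\Sigma$, at least one, we let the multiplicity be large. On the others it is fixed. A root $\alpha\in\Sigma_0^+$ is called \emph{heavy} in the two following cases.
\begin{itemize}
\item \emph{Toda type}: $m_\alpha$ is large. The large parameters of $\alpha$ are then $m_\alpha$ and $M_\alpha$.
\item \emph{Morse type}: $m_\alpha$ is fixed and $m_{2\alpha}$ is large. The only large parameter of $\alpha$ is then $M_\alpha$.
\end{itemize}
Let $n$ be the smallest of all the large parameters. No relation between them is assumed.

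Let $J$ be the set of heavy simple roots and $I=\Pi\setminus J$. The roots in the span of $I$ form a subsystem $\Sigma_I$ with fixed multiplicities. We attach to it $W_I$, $\varrho_I$, $\delta_I$, $L_I$ and $V_I$ as above. We put
$$D=\{x\in\ka;\ \beta(x)>0\text{ for }\beta\in I\},\qquad\mathcal A=L_I+|\varrho_I|^2,$$
and we define $e_J\in\ka$ by $\beta(e_J)=1$ on $J$ and $\beta(e_J)=0$ on $I$.

The optimal normalization will be
$$\zeta_m=\frac12\sum_{\alpha\text{ heavy}}\frac{\log(|\alpha|^2m_\alpha M_\alpha)}{|\alpha|^2}\,\alpha,\qquad\tau_m=\frac1p\sum_{\alpha\text{ heavy}}\sum_N\frac1{|\alpha|^2N},$$
where $N$ runs over the large parameters of $\alpha$. The reflection of a simple root $\beta$ permutes $\Sigma_0^+\setminus\{\beta\}$. Hence
$$e^{2\beta(\zeta_m)}=|\beta|^2m_\beta M_\beta\quad(\beta\in J),\qquad\beta(\zeta_m)=0\quad(\beta\in I).$$
For any $\zeta\in\ka$ orthogonal to $I$ and any $\tau\in\R$, we put
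$$X^m_s=R_{s-\tau}-\zeta\quad(s\ge\tau),\qquad\ep=n^{-2}+|\zeta-\zeta_m|+|\tau-\tau_m|.$$
The index $m$ stands for the triple $(m,\zeta,\tau)$. The constants $c,C>0$ change from line to line and do not depend on this triple. Unless otherwise stated, $\ep$ is small.

\subsection{The limit Hamiltonian}
Let $\Sigma_1$ be the set of heavy roots $\gamma$ such that $\gamma-\beta$ is in the span of $I$ for some $\beta\in J$. Put $\chi_\gamma=0$ in Toda type, $\chi_\gamma=(|\gamma|m_\gamma)^{-2}$ in Morse type, and
$$U=\sum_{\gamma\in\Sigma_1}(e^{-2\gamma}+\chi_\gamma e^{-4\gamma}),\qquad H_T=\Delta-V_I-U.$$
On the open set $\Omega=\{x;\ \gamma(\zeta+x)>0\text{ for }\gamma\in\Sigma^+\setminus\Sigma_I\}$ we define
$$U_m(x)=(V-V_I)(\zeta+x),\qquad Q=U_m-U.$$
These objects are $W_I$-invariant. We regard $Q$ as a series in the $e^{-2j\gamma}$.

\begin{lemma}\label{pot}
On $\Omega$ one has $U_m\ge(1-C\ep)U$ and $\bar Q\le C\ep(1+U)U_m$. If $c_0>0$ is small, the set $\Omega_0=\{\ep(1+U)<c_0\}$ is contained in $\Omega$, and $\bar Q\le C\ep(1+U)U$ on $\Omega_0$.
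\end{lemma}

\begin{proof}
We may take $x\in\overline D$. Let $z_\gamma=e^{-2\gamma(\zeta+x)}$. For $\beta\in J$ we have $z_\beta\le C\ep U$ in Toda type and $z_\beta^2\le C\ep U$ in Morse type. This gives $\Omega_0\subset\Omega$.

Now let $x\in\Omega$, so that every $z_\gamma$ is at most $1$, and put $V_\gamma=\sum_j|v_{\gamma,j}|z_\gamma^j$. We use two facts. First, each $\gamma\in\Sigma_0^+$ is conjugate to a simple root of its support. Second, Morse type only occurs for the roots $e_j$ of $BC_p$, and the simple root $e_p$ has coefficient $1$ in $e_j$ and $0$ or $2$ in $e_j\pm e_k$.

Suppose that $\gamma\notin\Sigma_I$ is not heavy. Then $|v_{\gamma,j}|\le Cj$. For some $\beta\in J$, either $z_\gamma\le z_\beta$ and $v_{\beta,j}\ge cjn^2$, or $z_\gamma\le z_\beta^2$ and $v_{\beta,2j}\ge cjn^2$. Hence $V_\gamma\le C\ep V_\beta$.

Suppose that $\gamma$ is heavy and not in $\Sigma_1$. Let $\beta\in J$ be a conjugate of $\gamma$ in its support. Then $\gamma-\beta$ contains a simple root of Toda type or twice one of Morse type. Hence $z_\gamma/z_\beta\le C\ep U$ and $V_\gamma\le C\ep UV_\beta$.

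Suppose that $\gamma\in\Sigma_1$. By (\ref{coef}),
$$v_{\gamma,1}z_\gamma=(1+O(\ep))e^{-2\gamma(x)},\qquad v_{\gamma,2}z_\gamma^2=(\chi_\gamma+O(\ep))e^{-4\gamma(x)}.$$
Since $v_{\gamma,j+2}\le3v_{\gamma,j}$, the other terms add up to at most $3z_\gamma^2V_\gamma\le C\ep UV_\gamma$.

The coefficients of heavy roots are positive, so $U_m\ge(1-C\ep)\sum_{\Sigma_1}V_\gamma$. The two inequalities on $\Omega$ follow. On $\Omega_0$ they give $U_m\le U+U_m/2$, hence the last one.
\end{proof}

Let $\cc_\infty$ be the product (\ref{cfun}) in which the factor of a heavy root is replaced by
$$(2|\alpha|)^{\lambda_\alpha}\Gamma(\lambda_\alpha)\quad\text{(Toda)},\qquad\frac{(|\alpha|^2m_\alpha)^{\lambda_\alpha/2}\,\Gamma(\lambda_\alpha)}{\Gamma(\frac{\lambda_\alpha}2+\frac{m_\alpha+2}4)}\quad\text{(Morse)}.$$
The next lemma explains the shift of time. We write $\Lambda(\lambda)=1+|\lambda|+\sqrt\ep|\lambda|^2$.

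\begin{lemma}\label{clem}
There is a constant $\kappa_m>0$ such that
$$\cc_m(\lambda):=\kappa_m^{-1}e^{\lambda(\zeta)+\tau\lambda^2/2}\cc(\lambda)=\cc_\infty(\lambda)/E(\lambda),$$
where $E$ is holomorphic and $|E(\lambda)^{\pm1}-1|\le\ep e^{C\Lambda(\lambda)}$ when $\re\lambda$ stays in a given bounded set.
\end{lemma}

\begin{proof}
For a large parameter $N$, let
$$g_N(z)=\log\frac{\Gamma(\frac z2+\frac{N+2}4)}{\Gamma(\frac{N+2}4)}-\frac z2\log\frac N4-\frac{z^2}{2N}.$$
Recall that $(\log\Gamma)'(s+\frac12)=\log s+O(s^{-2})$ and $(\log\Gamma)''(s+\frac12)=s^{-1}+O(s^{-2})$. Thus $g_N'(0)$ and $g_N''(0)$ are $O(N^{-2})$. On $\re z\ge-N/4$ we have $g_N''=O(N^{-1})$ and $g_N'''=O(N^{-2})$.

The quadratic form $\sum_\alpha\sum_N\lambda_\alpha^2/N$ is $W$-invariant with trace $p\tau_m$. By irreducibility it equals $\tau_m\lambda^2$. The identity therefore holds with
$$\log E(\lambda)=\sum_{\alpha\text{ heavy}}\sum_Ng_N(\lambda_\alpha)-\lambda(\zeta-\zeta_m)-(\tau-\tau_m)\lambda^2/2.$$
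This is bounded both by $C\ep(1+|\lambda|)^3$ and by $C\sqrt\ep(1+|\lambda|)^2$. We conclude with $|e^z-1|\le|z|e^{|z|}$.
\end{proof}

\subsection{Eigenfunctions and heat kernel}
On $D\cap\Omega$ we put
\begin{align}
\psi^m_\lambda(x)&=\kappa_m^{-1}e^{\tau\lambda^2/2}(\delta^{1/2}\varphi_\lambda)(\zeta+x),\notag\\
u^m_t(x)&=\frac1{(2\pi)^p|W|}\int_\ka e^{-t|\xi|^2/2}\psi^m_{i\xi}(x)\frac{d\xi}{|\cc_m(i\xi)|^2},\label{udef}
\end{align}
and we extend these functions by $0$ to $D$. By (\ref{heat}), the density of $X^m_t$ is
\begin{equation}\label{dens}
\mathsf p^m_t=e^{-t|\nu|^2/2}\,u^m_t\,\psi^m_\nu .
\end{equation}
Write $\Phi^m=\Phi_{V_I+U_m}$ and $\Phi^\infty=\Phi_{V_I+U}$. For generic $\lambda$, (iii) reads
\begin{equation}\label{HC}
\psi^m_\lambda=\sum_{w\in W}\cc_m(w\lambda)\Phi^m(w\lambda,\cdot).
\end{equation}

We also put $f^m_\lambda=\delta_I^{-1/2}\psi^m_\lambda$ and $h^m_t=\delta_I^{-1/2}u^m_t$. The ratio $\delta(\zeta+x)/\delta_I(x)$ only involves the roots outside $\Sigma_I$. So $f^m_\lambda$ extends to a $W_I$-invariant function, holomorphic on $\Omega+i\{|y|<y_0\}$. It tends to $0$ on $\partial\Omega$, and we set it equal to $0$ on $\ka\setminus\Omega$. On $\Omega$,
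\begin{equation}\label{eig}
(\mathcal A-U_m)f^m_\lambda=\lambda^2f^m_\lambda .
\end{equation}

The next two propositions are proved in the appendix.

\begin{proposition}\label{propA}
(a) As $\ep\to0$, $f^m_\lambda(x)$ converges, locally uniformly on $\ka_{\mathbb C}\times\ka$, to a function $f^\infty_\lambda(x)$ which is entire in $\lambda$, and analytic and $W_I$-invariant in $x$. One has
$$(\mathcal A-U)f^\infty_\lambda=\lambda^2f^\infty_\lambda,\qquad0\le f^\infty_\nu\le Ce^{C|x|},\qquad|f^\infty_{i\xi}|\le f^\infty_0 .$$
The function $\psi^\infty_\lambda=\delta_I^{1/2}f^\infty_\lambda$ is given on $D$ by (\ref{HC}) with $m=\infty$.

(b) Define $u^\infty_t$ by (\ref{udef}) with $m=\infty$. For $t>0$,
$$|u^m_t-u^\infty_t|+|\psi^m_\nu-\psi^\infty_\nu|\le C\ep$$
on each compact subset of $D$, and
\begin{equation}\label{L1}
\int_D\Big((u^\infty_t-u^m_t)_+\,\psi^\infty_\nu+u^\infty_t\,|\psi^m_\nu-\psi^\infty_\nu|\Big)dx\le C\ep .
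\end{equation}
\end{proposition}

We define $h^\infty_t$ and $\mathsf p^\infty_t$ as for finite $m$. Let $\pi$ be the product of the roots of $\Sigma_0^+$ orthogonal to $\nu$. Let $\mathcal C_\nu$ be the open cone where these roots are positive.

\begin{proposition}\label{propB}
Fix $m$, or take $m=\infty$. Let $x_T=T\nu+\sqrt Tz$. As $T\to\infty$, locally uniformly for $z\in\mathcal C_\nu$,
$$T^{p/2}\,\mathsf p^m_T(x_T)\to\frac{\pi(z)^2e^{-|z|^2/2}}{\int_{\mathcal C_\nu}\pi(y)^2e^{-|y|^2/2}dy}.$$
For finite $m$, one also has $\psi^\infty_\nu(x_T)/\psi^m_\nu(x_T)\to E(\nu)$.
\end{proposition}

For finite $m$ and $\nu=0$, the first limit is a local form of results of \cite{ABJ,S2}.

\section{The limit process}

\subsection{Construction}
Let $Z$ be the diffusion on $\overline D$ with generator $L_I/2$. It is the product of the Heckman--Opdam process of $\Sigma_I$ and of a Brownian motion on the orthogonal complement of $I$. Let $[x]=(1+|x|^2)^{1/2}$. Since $L_Ie^{k[x]}\le C_ke^{k[x]}$, the variable $\sup_{s\le T}|Z_s|$ has all exponential moments. The semigroup
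$$S_sg(x)=\E_x\Big(g(Z_s)\exp\frac12\int_0^s(|\varrho_I|^2-U(Z_r))\,dr\Big)$$
is symmetric with respect to $\delta_I\,dx$. It\^o's formula and Proposition \ref{propA}(a) give
\begin{equation}\label{semi}
S_sf^\infty_\lambda=e^{s\lambda^2/2}f^\infty_\lambda\quad(\lambda\in\ka\cup i\ka),\qquad S_sh^\infty_t=h^\infty_{t+s},
\end{equation}
the second identity by Fubini's theorem.

\begin{proposition}
The function $f^\infty_\nu$ is positive. The functions $\mathsf p^\infty_t$, $t>0$, are probability densities. They form an entrance law for the Markov semigroup $g\mapsto e^{-s|\nu|^2/2}S_s(f^\infty_\nu g)/f^\infty_\nu$.
\end{proposition}

\begin{proof}
By Proposition \ref{propB}, $f^\infty_\nu$ is not identically zero. It is then positive on $D$ by the strong maximum principle, and on $\overline D$ by (\ref{semi}).

The densities $\mathsf p^m_t$ converge pointwise to $\mathsf p^\infty_t$. So $\mathsf p^\infty_t\ge0$, and its mass is at most $1$ by Fatou's lemma. The symmetry of $S_s$ and (\ref{semi}) show that it is an entrance law. In particular its mass does not depend on $t$. Letting $t\to\infty$ in Proposition \ref{propB}, we see that this mass is at least $1$.
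\end{proof}

\begin{definition}
The process $X^\infty_t$, $t>0$, is the diffusion with this semigroup and this entrance law. Its generator on $D$ is
$$\frac12(\psi^\infty_\nu)^{-1}\circ(H_T-|\nu|^2)\circ\psi^\infty_\nu=\frac12\Delta+\nabla\log\psi^\infty_\nu\cdot\nabla .$$
\end{definition}

\subsection{Convergence in total variation}
For two continuous processes, let $\TV_{t,T}$ be the total variation distance between the laws of their trajectories on $[t,T]$, or on $[t,\infty)$ when $T=\infty$. We can now state the main theorem, in which $\ep$ is not supposed to be small.

\begin{theorem}\label{main}
Let $\Sigma$ be an irreducible root system, with fixed and large multiplicities as in Section \ref{large}. Let $\nu\in\overline{\ka^+}$ and $0<t<T\le\infty$. There are $c,C,n_0>0$ such that, for $n\ge n_0$, for every $\zeta$ orthogonal to $I$ and every $\tau<t$,
$$c\min(1,\ep)\le\TV_{t,T}(R_{\cdot-\tau}-\zeta,\;X^\infty)\le C\ep,$$
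where $\ep=n^{-2}+|\zeta-\zeta_m|+|\tau-\tau_m|$.
\end{theorem}

\begin{proof}
In Steps 1 to 4 we suppose that $\ep$ is small. For the upper bound this is no restriction.

\emph{Step 1: upper bound when $U_m\ge U$ on $\Omega$.}
The generator of $X^m$ in $\Omega$ is $\frac12L_I+\nabla\log f^m_\nu\cdot\nabla$, and $X^m_t\in\Omega$ almost surely. By (\ref{eig}), the process
$$f^m_\nu(X^m_s)^{-1}\exp\frac12\int_t^s(U_m(X^m_r)+|\nu|^2-|\varrho_I|^2)\,dr$$
is a positive local martingale until $X^m$ leaves $\Omega$. It cannot explode, whereas $U_m\ge0$ and $f^m_\nu$ vanishes on $\partial\Omega$. Hence $X^m$ stays in $\Omega$ after time $t$.

Let $T<\infty$, and let $P^m$ be the law of $X^m$ on $[t,T]$. Take as reference measure the law of $Z$ started at time $t$ from $\delta_I\,dx$. By Girsanov's theorem, after localization in $\Omega$, $P^m$ has density
\begin{equation}\label{FK}
e^{-T|\nu|^2/2}\,h^m_t(Z_t)\,f^m_\nu(Z_T)\exp\frac12\int_t^T(|\varrho_I|^2-U_m(Z_s))\,ds
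\end{equation}
on the paths which stay in $\Omega$. The law $P^\infty$ of $X^\infty$ is given on all paths by the same formula, with $h^\infty_t$, $f^\infty_\nu$ and $U$. Since $U_m\ge U$, we obtain the inequality of measures
$$P^\infty\ge Y_T\cdot P^m,\qquad Y_T=\frac{u^\infty_t(X_t)}{u^m_t(X_t)}\,\frac{\psi^\infty_\nu(X_T)}{\psi^m_\nu(X_T)},$$
where $X$ is the coordinate process. Thus $\TV_{t,T}(X^m,X^\infty)\le\E^m(1-Y_T)_+$.

We let $T\to\infty$ with $m$ fixed. By Proposition \ref{propB} and Scheff\'e's lemma, $(X^m_T-T\nu)/\sqrt T$ converges in law to a variable in $\mathcal C_\nu$. So the second factor of $Y_T$ tends to $E(\nu)$ in probability, and
$$\TV_{t,\infty}(X^m,X^\infty)\le1-e^{-t|\nu|^2/2}\int_D\min(u^m_t,E(\nu)u^\infty_t)\,\psi^m_\nu\,dx.$$
Now $E(\nu)=1+O(\ep)$, and
$$\min(u^m_t,u^\infty_t)\psi^m_\nu\ge u^\infty_t\psi^\infty_\nu-(u^\infty_t-u^m_t)_+\psi^\infty_\nu-u^\infty_t|\psi^m_\nu-\psi^\infty_\nu|.$$
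Since $\mathsf p^\infty_t$ has mass one, (\ref{L1}) gives $\TV_{t,\infty}(X^m,X^\infty)\le C\ep$.

\emph{Step 2: upper bound in general.}
Replacing $\zeta$ by $\zeta-se_J$, with $s>0$, replaces $U_m(x)$ by $U_m(x-se_J)$. Moreover $U(x-se_J)\ge e^{2s}U(x)$. By Lemma \ref{pot} there is therefore $C_1$ such that Step 1 applies to $X^m+se_J$ for all small $s\ge C_1\ep$. It gives
$$\TV_{t,\infty}(X^m+se_J,X^\infty)\le Cs.$$
Apply this with $C_1\ep$ and with $C_1\ep+s$ in place of $s$, and let $\ep\to0$. We find $\TV_{t,\infty}(X^\infty+se_J,X^\infty)\le Cs$ for all small $s>0$. The upper bound follows from the triangle inequality, with $s=C_1\ep$.

For the lower bound we may suppose that $T<\infty$. We write $a=\zeta-\zeta_m$, $\sigma=\tau-\tau_m$ and $d=\TV_{t,T}(X^m,X^\infty)$.

\emph{Step 3: $d\ge c(n^{-2}+|a|)$.}
Choose a closed ball $\mathcal B\subset D$ on which $u^\infty_t>0$. Let $H$ be the event that the path stays in its interior during $[t,T]$. By (\ref{FK}) and Proposition \ref{propA}(b), on $H$ we have $dP^m/dP^\infty=e^Y$, where
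$$Y=g_1(X_t)+g_2(X_T)-\frac12\int_t^TQ(X_s)\,ds$$
for some functions $g_1,g_2$, and $|Y|\le1$. Thus $d\ge\frac14\E^\infty(1_H|Y|)$.

Let $X'$ and $X''$ have law $P^\infty(\cdot\,|H)$, have the same endpoints, and be independent given these endpoints. For $g\in C(\mathcal B)$ put
$$\mathcal N(g)=\E\Big|\int_t^T(g(X'_s)-g(X''_s))\,ds\Big|.$$
The terms $g_1$ and $g_2$ cancel in $Y(X')-Y(X'')$, so $d\ge c\,\mathcal N(Q)$. The seminorm $\mathcal N$ is continuous for the uniform norm. Given its endpoints, the law of $X'$ is equivalent to that of a Brownian bridge conditioned to stay in the ball. By the support property of such bridges, $\mathcal N$ vanishes only on constants.

Write $Q=\sum Q_{\gamma,j}e^{-2j\gamma}$, where $\gamma\in\Sigma_0^+\setminus\Sigma_I$. For such roots $e^{-2\gamma(\zeta)}\le C/n$ and $|v_{\gamma,j}|e^{-4\gamma(\zeta)}\le Cj$. So the terms with $j\ge5$ contribute $O(n^{-3})$ on $\mathcal B$. The other terms span a fixed finite dimensional space on which $\mathcal N$ is a norm. Hence
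$$d\ge c\max_{\gamma,\;j\le4}|Q_{\gamma,j}|-Cn^{-3}.$$
For $\beta\in J$ we have $Q_{\beta,1}=e^{-2\beta(a)}-1$, and one of these numbers is at least $c|a|$ in modulus. Take now $\beta\in J$ having $n$ as a large parameter. By (\ref{coef}), in Toda type and in Morse type respectively,
$$Q_{\beta,2}=\frac{m_\beta^2+M_\beta^2-4}{|\beta|^2m_\beta^2M_\beta^2}\,e^{-4\beta(a)},\qquad Q_{\beta,3}=\frac{3e^{-6\beta(a)}}{|\beta|^4m_\beta^2M_\beta^2}.$$
In each case this is at least $cn^{-2}$, and the claim follows.

\emph{Step 4: the shift of time.}
By (\ref{udef}), $\mathsf p^\infty_s(x)$ is analytic in $s>0$ and tends to $0$ as $s\to\infty$. So $\partial_s\mathsf p^\infty_s$ is not identically zero for some $s\in(t,T)$. For this $s$ and small $\sigma$ we have $\int|\mathsf p^\infty_{s-\sigma}-\mathsf p^\infty_s|\ge c|\sigma|$.

By the upper bound for the triple $(m,\zeta,\tau_m)$, the law of $X^m_s$ is within $C(n^{-2}+|a|)$ of that of $X^\infty_{s-\sigma}$. Hence $d\ge c|\sigma|-C(n^{-2}+|a|)$. Together with Step 3 this gives $d\ge c\ep$.

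\emph{Step 5: the case where $\ep$ is not small.}
If the theorem fails, there is a sequence along which $n\to\infty$ and $d\to0$, while $(a,\sigma)$ stays away from $0$. Fix $t'\in(t,T)$. We have $s-\sigma\ge t'-t$ for $s\ge t'$. The upper bound for $(m,\zeta_m,\tau_m)$ then shows that
$$\TV_{t',T}(X^\infty_{\cdot-\sigma}-a,X^\infty)\to0.$$
By Proposition \ref{propB} the law of $X^\infty_s$ spreads out as $s\to\infty$. So $\sigma$ is bounded, and then so is $a$.

For a limit point $(a,\sigma)\ne0$, the processes $X^\infty_{\cdot-\sigma}-a$ and $X^\infty$ have the same law on $[t',T]$. Their drifts agree on an open set, which gives $U(\cdot+a)=U$ and so $a=0$. By analyticity $\mathsf p^\infty_{s-\sigma}=\mathsf p^\infty_s$ for all large $s$. Since $\mathsf p^\infty_s\to0$ pointwise, this forces $\sigma=0$, a contradiction.
\end{proof}

\begin{remark}
One cannot start at time $0$, since $X^m$ starts from a point whereas $X^\infty$ enters from infinity. We do not determine how the constants behave as $t\to0$.
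\end{remark}

\section{Series of symmetric spaces and Whittaker processes}

\subsection{Hyperbolic spaces}
For $\HH_q$ we have one positive root, of length $1$, with $m_\alpha=q-1$ and $M_\alpha=q-3$. Thus
$$\zeta_m=\log(q-2)+O(q^{-2}),\qquad\tau_m=2/q+O(q^{-2}).$$
Here $\psi^\infty_\lambda(x)=2K_\lambda(e^{-x})$. For $\nu=0$, Theorems \ref{boug} and \ref{main} show that $X^\infty$ has the law of $\log\eta$. We write $\asymp$ when a ratio stays between two positive constants.

\begin{corollary}
Let $0<t<T\le\infty$. For large $q$, uniformly in $\zeta\in\R$ and $\tau<t$,
$$\TV_{t,T}(R_{\cdot-\tau}-\zeta,\log\eta)\asymp\min\big(1,\;q^{-2}+|\zeta-\log(q-2)|+|\tau-2/q|\big).$$
In particular the best order is $1/q$ without a shift of time, and $1/q^2$ with one.
\end{corollary}

\subsection{$SO(p,q)$, $SU(p,q)$ and $Sp(p,q)$}
The positive roots $e_j$, $2e_j$ and $e_j\pm e_k$ have multiplicities $\theta(q-p)$, $\theta-1$ and $\theta$. The roots $2e_j$ are omitted when $\theta=1$. The heavy roots are the $e_j$, they form $\Sigma_1$, and $H_T$ is the operator (\ref{HT}). Up to $O(q^{-2})$,
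$$\zeta_m=\log(\theta(q-p+1)-2)\,\mathbf 1,\qquad\tau_m=\frac2{\theta q}.$$
By the duplication formula, $\cc_\infty$ is proportional to
$$\prod_j2^{\lambda_j}\Gamma(\lambda_j)\prod_{j<k}\prod_\pm\frac{\Gamma((\lambda_j\pm\lambda_k)/2)}{\Gamma((\lambda_j\pm\lambda_k+\theta)/2)}.$$
For $\nu=0$ we have $\pi(\lambda)=\prod_j\lambda_j\prod_{j<k}(\lambda_j^2-\lambda_k^2)$. The following answers the question recalled in Section 2.

\begin{theorem}
For $\theta=1,2,4$ and every $p$, the process $\log\eta_t$, $t>0$, is the diffusion with generator $\frac12\Psi^{-1}\circ H_T\circ\Psi$ and entrance law $u^\infty_t\psi^\infty_0\,dx$. Here
$$\Psi(x)=\pi(\partial_\lambda)\big[\pi(\lambda)\cc_\infty(\lambda)\Phi^\infty(\lambda,x)\big]_{\lambda=0}$$
is a ground state of $H_T$ on $\{x_1>\dots>x_p\}$, proportional to $\psi^\infty_0$. For $0<t<T\le\infty$ and large $q$,
\begin{align*}
\TV_{t,T}\big(R-\log(\theta q)\mathbf 1,\;\log\eta\big)&\asymp q^{-1},\\
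\TV_{t,T}\big(R_{\cdot-2/(\theta q)}-\log(\theta(q-p+1)-2)\mathbf 1,\;\log\eta\big)&\asymp q^{-2}.
\end{align*}
\end{theorem}

\begin{proof}
The two normalizations have $\ep\asymp q^{-1}$ and $\ep\asymp q^{-2}$. Theorem \ref{main} gives the two estimates with $X^\infty$ in place of $\log\eta$. By Theorem \ref{boug} these two processes have the same law.

The function $\pi\cc_\infty\Phi^\infty$ is holomorphic near $\lambda=0$. By (\ref{HC}), its alternating sum over $W$ is $\pi(\lambda)\psi^\infty_\lambda$. Applying $\pi(\partial_\lambda)$ at $0$ gives $|W|\Psi=(\pi(\partial)\pi)\,\psi^\infty_0$.
\end{proof}

\begin{remark}
Theorem \ref{main} also applies when the multiplicity $\theta$ of $e_j\pm e_k$ is any positive real number. It then provides a process of Matsumoto--Yor type with Hamiltonian (\ref{HT}). We do not know a formula for it as a Brownian functional for general $\theta$.
\end{remark}

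\subsection{Whittaker processes}
Suppose that $\Sigma$ is reduced and that all its multiplicities are large. Then $I$ is empty and $H_T=\Delta-\sum_{\beta\in\Pi}e^{-2\beta}$ is the quantum Toda Hamiltonian. The function $\psi^\infty_\lambda$ is the class one Whittaker function \cite{Sh}. After rescaling the roots and translating, the generator of $X^\infty$ is thus the one of the Whittaker process of \cite{Ch}.

In type $A_p$, take the roots $(e_j-e_k)/2$ in the hyperplane $\sum x_j=0$ of $\R^{p+1}$. Then
$$|\cc_\infty(i\xi)|^{-2}=\prod_{j\ne k}\Gamma(i(\xi_j-\xi_k))^{-1}$$
is the Sklyanin density. O'Connell \cite{OC1} proved that the geometric Pitman transform of a Brownian motion in $\R^{p+1}$ with drift $\nu$ is the Doob transform of the Toda Hamiltonian by the Whittaker function of index $\nu$. He also proved that its law at time $t$ is given by (\ref{udef}) and (\ref{dens}), with the Whittaker functions and the Sklyanin density. We therefore obtain:

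\begin{corollary}
In type $A_p$, when the multiplicity tends to infinity, the limit in Theorem \ref{main} is, up to a fixed translation, the projection of O'Connell's process on the hyperplane $\sum x_j=0$.
\end{corollary}

\section{Appendix: asymptotics of hypergeometric functions}

We prove here Propositions \ref{propA} and \ref{propB}. As in \cite{Sh,OS,DE}, we start from the Harish-Chandra series. It gives good bounds where $U$ is moderate and away from the walls of $D$. We reach these walls by subharmonicity, and the region where $U$ is large by the maximum principle. The constants $c_0$ and $y_0$ will be decreased finitely many times without mention.

\subsection{Harish-Chandra series}
We say that $\lambda$ is \emph{$\vartheta$-admissible} if $|\langle\mu,\mu-2\lambda\rangle|\ge\vartheta|\mu|^2$ for all $\mu\in\mathcal L$. This holds with $\vartheta=1$ if $-\re\lambda\in\overline{\ka^+}$, and with $\vartheta=1/2$ if $|\re\lambda|$ is small. For $x\in D$ we put
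$$G(x)=Ce^{C\sqrt{U(x)}}\prod_{\beta\in I}\coth^C(\beta(x)/2).$$

\begin{lemma}\label{series}
Let $\lambda$ be $\vartheta$-admissible and $y\in\ka$. With $C$ depending on $\vartheta$ but not on $\lambda$,
\begin{align*}
|\Phi^\infty(\lambda,x+iy)|&\le G(x)|e^{\lambda(x+iy)}|,&&x\in D,\\
|(\Phi^m-\Phi^\infty)(\lambda,x+iy)|&\le\ep\,G(x)|e^{\lambda(x+iy)}|,&&x\in D\cap\Omega_0.
\end{align*}
For fixed $m$, or $m=\infty$, and when $\underline x=\min_{\beta\in\Pi}\beta(x)$ is large,
\begin{equation}\label{deep}
|e^{-\lambda(x)}\Phi^m(\lambda,x)-1|\le\exp(C_m\vartheta^{-1/2}e^{-\underline x})-1.
\end{equation}
\end{lemma}

\begin{proof}
Define $e\in\ka$ by $\beta(e)=1$ for all $\beta\in\Pi$, and let $k=|e|^2/\vartheta$. For any series $v$, the recurrence gives
$$\mu(e)^2|\Gamma_\mu|\le k\sum_{\mu'\ne0}|v_{\mu'}||\Gamma_{\mu-\mu'}|.$$
Hence the finite sum $F(s)=\sum_{\mu(e)\le N}|\Gamma_\mu|e^{-\mu(x+se)}$ satisfies $F''\le k\bar v(x+se)F$. The functions $F$ and $\bar v(x+se)$ are nonincreasing in $s$, with $F(\infty)=1$ and $F'(\infty)=0$. Therefore
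$$F'(s)^2=-2\int_s^\infty F'F''\le k\bar v(x+se)F(s)^2.$$
Integrating $-F'/F$ and letting $N\to\infty$, we get
\begin{equation}\label{wkb}
\sum_\mu|\Gamma_\mu|e^{-\mu(x)}\le\exp\int_0^\infty\sqrt{k\bar v(x+se)}\,ds.
\end{equation}
This implies (\ref{deep}).

Now take $v=V_I+U+zQ$. We allow $z=0$ for $x\in D$, and $|z|\le(\ep(1+U(x)))^{-1}$ for $x\in D\cap\Omega_0$. By Lemma \ref{pot},
$$\bar v(x+se)\le C\sum_{\beta\in I}\sinh^{-2}(\beta(x)+s)+Ce^{-2s}U(x).$$
So (\ref{wkb}) is at most $G(x)$, which gives the first bound. The partial sums of $\Phi_v$ are polynomials in $z$. By Schwarz's lemma, their values at $z=1$ and $z=0$ differ by at most $2\ep(1+U)G|e^\lambda|$. The factor $2(1+U)$ is absorbed in $G$.
\end{proof}

\subsection{The walls}

\begin{lemma}\label{wall}
Let $x\in\overline D$. Let $g$ be $W_I$-invariant and holomorphic on $O+i\{|y|<y_0\}$, where $O$ is a $W_I$-invariant open set containing the closed unit ball with center $x$. Suppose that
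$$|g(x'+iy)|\le N\prod_{\beta\in I}\coth^C(\beta(x')/2)$$
for $x'\in D$, $|x'-x|\le1$ and $|y|<y_0$. Then $|g(x+iy)|\le C'N$ for $|y|\le y_0/2$, where $C'$ depends on neither $x$ nor $g$.
\end{lemma}

\begin{proof}
Fix a vector $e'$ orthogonal to no root, with $|e'|<y_0/2$. By subharmonicity, $\log|g(x+iy)|$ is at most the mean of $\log|g(x+iy+e^{is}e')|$ over $s\in[0,2\pi]$. The $W_I$-conjugate of $x+e'\cos s$ in $\overline D$ is within distance $1$ of $x$. So this mean is at most the mean of
$$\log N+C\sum_{\gamma\in\Sigma_I^+}\log\coth\big(|\gamma(x)+\gamma(e')\cos s|/2\big).$$
The singularities are logarithmic and $\gamma(e')\neq0$. The mean of each term of the sum is thus bounded uniformly in $x$.
\end{proof}

\begin{lemma}\label{local}
As $\ep\to0$, $f^m_\lambda$ converges locally uniformly on $\ka+i\{|y|<y_0\}$ to a function $f^\infty_\lambda$. For $\lambda$ in a fixed compact set or in $i\ka$, for $x\in\Omega_0$ and $|y|<y_0$,
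$$|f^\infty_\lambda(x+iy)|+\ep^{-1}|(f^m_\lambda-f^\infty_\lambda)(x+iy)|\le\exp C\big(\Lambda(\lambda)+|x|+\sqrt{U(x)}\big).$$
\end{lemma}

\begin{proof}
Fix $e'\in\ka$ orthogonal to no nonzero element of the root lattice. We choose a circle $\lambda'=\lambda+ze'$, $|z|=r\le1$, on which all the $w\lambda'$ are $\vartheta$-admissible and at distance at least $c$ from the poles of $\cc_\infty$. Here $\vartheta$ and $c$ can be taken independent of $\lambda$. Indeed, for $\lambda$ in a compact set, only finitely many hyperplanes have to be avoided, and each meets the complex line in one point. For $\lambda\in i\ka$ we take $r$ small, and only the hyperplanes $\lambda'_\alpha=0$ have to be avoided. By Stirling's formula, $|\cc_\infty(w\lambda')|\le e^{C(1+|\lambda|)}$ on the circle.

The function $\psi^m_\lambda$ is the mean of (\ref{HC}) on this circle. Define $\psi^\infty_\lambda$ by the same mean with $m=\infty$. By Lemmas \ref{clem} and \ref{series}, for $x\in D\cap\Omega_0$,
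$$\big(|\psi^\infty_\lambda|+\ep^{-1}|\psi^m_\lambda-\psi^\infty_\lambda|\big)(x+iy)\le e^{C(\Lambda(\lambda)+|x|)}G(x).$$
In particular $\psi^\infty_\lambda$ is the limit of $\psi^m_\lambda$ and does not depend on the circle.

We have $|\delta_I^{-1/2}(x+iy)|\le\prod_{\beta\in I}\coth^C(\beta(x)/2)$, and $U$ varies by a bounded factor on unit balls. We can therefore apply Lemma \ref{wall} to $f^m_\lambda$ and to $f^m_\lambda-f^{m'}_\lambda$, where $m'$ is another triple with a smaller $\ep$. This shows that the family is Cauchy, and gives the bound in the limit.
\end{proof}

\subsection{A maximum principle}

\begin{lemma}\label{barrier}
There are $\kappa,C_2>0$ with the following property. Let $\ell\ge1$, $z\in\mathbb C$, $0\le\kappa'\le2\kappa$ and $\omega=\exp(\ell[x]-\kappa'\sqrt U)$. Let $g$ be $W_I$-invariant, continuous on $\overline\Omega$, of class $C^2$ on $\Omega$, and $O(e^{\ell|x|})$. Suppose that $|g|\le\omega$ on $\partial\Omega$ and at the points where $U\le C_2(\ell^2+|z|)$, and that
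$$|(\mathcal A-U_m-z)g|\le\tfrac12U_m\omega\quad\text{on }\Omega.$$
Then $|g|\le\omega$ on $\Omega$.
\end{lemma}

\begin{proof}
If $\phi$ is $W_I$-invariant and $C^2$, then $\partial_\alpha\phi$ vanishes on the wall of $\alpha\in\Sigma_I$. On that wall $\coth\alpha\,\partial_\alpha\phi$ equals $\partial_\alpha^2\phi/|\alpha|^2$. So $L_I\phi\le0$ at a local maximum, even on a wall. For the same reason, $|L_I\phi(x)|$ is at most $C$ times the supremum of $|\nabla\phi|+|\nabla^2\phi|$ on the unit ball with center $x$.

The first two derivatives of $\sqrt U$ are $O(\sqrt U)$, and $L_Ie^\phi=(L_I\phi+|\nabla\phi|^2)e^\phi$. Let $\omega_s=\omega+se^{2\ell[x]}$, with $s>0$. If $\kappa$ is small, we obtain $\mathcal A\omega_s\le(C\ell^2+U/8)\omega_s$. Since $U_m\ge U/2$, we can choose $C_2$ so that
$$\mathcal A\omega_s\le(U_m/2-|z|)\,\omega_s\quad\text{where }U>C_2(\ell^2+|z|).$$

Suppose that $N=\sup|g|/\omega_s>1$. This supremum is attained at a point $x_0\in\Omega$ of the last region. After multiplying $g$ by a phase, $\re g-N\omega_s$ has maximum $0$ at $x_0$. At this point
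$$(U_m-|z|)N\omega_s-\tfrac12U_m\omega\le\mathcal A\re g\le N\mathcal A\omega_s\le(U_m/2-|z|)N\omega_s.$$
This gives $N\omega_s\le\omega$, which is false. We conclude by letting $s\to0$.
\end{proof}

\begin{lemma}\label{global}
For all $x,\xi\in\ka$,
\begin{align}
f^\infty_\nu&\le Ce^{C|x|-2\kappa\sqrt U},\label{g1}\\
|f^m_\nu-f^\infty_\nu|&\le C\ep e^{C|x|-\kappa\sqrt U},\label{g2}\\
|f^m_{i\xi}-f^\infty_{i\xi}|&\le\ep e^{C(\Lambda(\xi)+|x|)}.\label{g3}
\end{align}
\end{lemma}

\begin{proof}
By (ii), for each $m$ we have $f^m_\lambda=O(e^{(1+|\re\lambda|)|x|})$. We fix a large $\ell$. On $\{U\le C_2(\ell^2+|\nu|^2)\}$, which is contained in $\Omega_0$, the function $f^m_\nu$ is bounded by Lemma \ref{local}. By (\ref{eig}), Lemma \ref{barrier} applies to $f^m_\nu/C$ with $\kappa'=2\kappa$ and $z=|\nu|^2$. Letting $\ep\to0$ gives (\ref{g1}), which holds in particular for $\nu=0$. By (ii) again, $|f^m_{i\xi}|\le e^{-\tau|\xi|^2/2}f^m_0$, and so $|f^\infty_{i\xi}|\le f^\infty_0$.

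Let now $\lambda=\nu$ or $\lambda=i\xi$, and $g=f^m_\lambda-f^\infty_\lambda$. The equation (\ref{eig}) passes to the limit, so that $(\mathcal A-U_m-\lambda^2)g=Qf^\infty_\lambda$ on $\Omega$. By Lemma \ref{pot} and (\ref{g1}),
$$|Qf^\infty_\lambda|\le C\ep U_me^{C|x|-\kappa\sqrt U}.$$
Outside $\Omega$ we have $\ep(1+U)\ge c_0$. There $|g|=|f^\infty_\lambda|\le C\ep e^{C|x|-\kappa\sqrt U}$.

Suppose that $\ep|\lambda|^2\le c$, with $c$ small. Then $\{U\le C_2(\ell^2+|\lambda|^2)\}\subset\Omega_0$, and on this set Lemma \ref{local} gives $|g|\le\ep e^{C\Lambda(\lambda)+\ell|x|-\kappa\sqrt U}$. Lemma \ref{barrier}, applied to $g/(\ep e^{C\Lambda(\lambda)})$ with $\kappa'=\kappa$ and $z=\lambda^2$, extends this bound to $\Omega$. This proves (\ref{g2}), and (\ref{g3}) when $\ep|\xi|^2\le c$.

If $\ep|\xi|^2>c$, we use $|\tau|\le C\sqrt\ep$ to write
$$|g|\le C\ep|\xi|^2e^{C\sqrt\ep|\xi|^2}(f^m_0+f^\infty_0).$$
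This gives (\ref{g3}) in the remaining case.
\end{proof}

\subsection{Proof of Proposition \ref{propA}}
Part (a) is contained in Lemmas \ref{local} and \ref{global} and their proofs.

By Stirling's formula, $|\cc_\infty(\lambda)^{-1}|\le e^{C(1+|\lambda|)}$ when $\re\lambda$ stays in a bounded subset of $\overline{\ka^+}$. We insert this bound, Lemma \ref{clem} and (\ref{g3}) in (\ref{udef}). The factor $e^{-t|\xi|^2/2}$ dominates $e^{C\Lambda(\xi)}$ for small $\ep$, and we obtain on $D$
\begin{equation}\label{b1}
u^\infty_t+\ep^{-1}|u^m_t-u^\infty_t|\le Ce^{C|x|}.
\end{equation}
With (\ref{g2}), this gives the first assertion of (b).

To get decay in $x$ we move the contour, as in the classical proof of the Paley--Wiener theorem \cite[Chapter IV]{H}. Insert (\ref{HC}) in (\ref{udef}) and use the $W$-invariance of $|\cc_m(i\xi)|$. The function $\cc_m(-\lambda)^{-1}$ is holomorphic, and $\lambda$ is $1$-admissible, when $-\re\lambda\in\overline{\ka^+}$. Hence, for $b$ in a bounded subset of $\overline{\ka^+}$,
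\begin{equation}\label{contour}
u^m_t(x)=\frac1{(2\pi)^p}\int_\ka e^{t\lambda^2/2}\,\frac{\Phi^m(\lambda,x)}{\cc_m(-\lambda)}\,d\xi,\qquad\lambda=-b+i\xi.
\end{equation}
This holds for $x\in D\cap\Omega_0$, and for all $x\in D$ if $m=\infty$. It also holds at $x+iy$ when $|y|<y_0$.

For $x\in D$, the point $x'=x+\log(1+U(x))e_J$ is in $\ka^+$. Fix $k>0$ and take $b=kx'/|x'|$. Then $b(x)\ge k|x|-Ck\log(1+U)$. By Lemmas \ref{clem} and \ref{series}, both $|u^\infty_t(x+iy)|$ and, for $x\in\Omega_0$, $\ep^{-1}|(u^m_t-u^\infty_t)(x+iy)|$ are at most
$$C_k(1+U)^{Ck}e^{-k|x|}G(x).$$
By Lemma \ref{local}, $h^\infty_t$ and $h^m_t$ are $W_I$-invariant and holomorphic on the tubes over $\ka$ and $\Omega_0$ respectively. So Lemma \ref{wall}, applied to $h^\infty_t$ and $h^m_t-h^\infty_t$, removes the factors $\coth$.

Outside $\Omega_0$ we use $(u^\infty_t-u^m_t)_+\le u^\infty_t\le c_0^{-1}\ep(1+U)u^\infty_t$. Since $(1+U)^{Ck}\le C_ke^{\sqrt U}$, we find on the whole of $D$
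\begin{equation}\label{b2}
F:=u^\infty_t+\ep^{-1}(u^\infty_t-u^m_t)_+\le C_k\exp\big(C_3(|x|+\sqrt U)-k|x|\big),
\end{equation}
where $C_3$ does not depend on $k$.

By (\ref{g1}) and (\ref{g2}), the integrand of (\ref{L1}) is at most $C\ep Fe^{C|x|-\kappa\sqrt U}$. Choose $r\in(0,1)$ with $rC_3\le\kappa$. Bound $F^r$ by (\ref{b2}) and $F^{1-r}$ by (\ref{b1}). The integrand is then at most $C_k\ep e^{(C-rk)|x|}$, with $C$ independent of $k$. Taking $k$ large proves (\ref{L1}). \qed

\subsection{Proof of Proposition \ref{propB}}
We follow the classical treatment of singular spectral parameters \cite{A,NPP}. Constants may now depend on $m$. Let $W_\nu$ be the stabilizer of $\nu$ and $N_\nu$ the degree of $\pi$. The function $\mathbf b_m=\pi\cc_m$ is holomorphic and positive at $\nu$. For large $T$ we have $\underline{x_T}\ge c\sqrt T$ and $|x_T|\le CT$.

Write $\psi^m_\nu(x_T)$ as the mean of (\ref{HC}) on the circle $\lambda=\nu+z'e'$, $|z'|=1/T$, with $e'$ as in Lemma \ref{local}. On this circle the $w\lambda$ are $(c/T)$-admissible and $\cc_m(w\lambda)$ is bounded by a power of $T$. If $w\notin W_\nu$, then $(w\nu)(x_T)\le\nu(x_T)-c\sqrt T$. By (\ref{deep}),
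$$\psi^m_\nu(x_T)=F(\nu)+O(e^{\nu(x_T)-c\sqrt T}),$$
where $F$ is the function, holomorphic near $\nu$, defined by
$$\pi(\lambda)F(\lambda)=\sum_{w\in W_\nu}\det w\;\mathbf b_m(w\lambda)e^{(w\lambda)(x_T)}.$$
We apply $\pi(\partial_\lambda)$ at $\lambda=\nu$. Since $\pi(\nu+\cdot)=\pi$, this gives
\begin{equation}\label{as1}
\psi^m_\nu(x_T)\sim\frac{|W_\nu|}{\pi(\partial)\pi}\,\mathbf b_m(\nu)\,T^{N_\nu/2}\pi(z)\,e^{\nu(x_T)}.
\end{equation}
As $\mathbf b_\infty(\nu)/\mathbf b_m(\nu)=E(\nu)$, the second assertion follows.

Next, take $b=\nu$ in (\ref{contour}) and replace $\xi$ by $\xi/\sqrt T$. By (\ref{deep}) and dominated convergence,
$$T^{(p+N_\nu)/2}e^{\nu(x_T)-T|\nu|^2/2}\,u^m_T(x_T)\to\frac1{(2\pi)^p\,\mathbf b_m(\nu)}\int_\ka\pi(-i\xi)e^{i\xi(z)-|\xi|^2/2}\,d\xi.$$
The polynomial $\pi$ is homogeneous and harmonic. So the integral is $(2\pi)^{p/2}\pi(z)e^{-|z|^2/2}$, and
$$\pi(\partial)\pi=(2\pi)^{-p/2}\,|W_\nu|\int_{\mathcal C_\nu}\pi(y)^2e^{-|y|^2/2}\,dy.$$
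Multiplying by (\ref{as1}) gives the first assertion. \qed

\begin{thebibliography}{99}
\bibitem{A} J.-Ph. Anker, La forme exacte de l'estimation fondamentale de Harish-Chandra, C. R. Acad. Sci. Paris 305 (1987).
\bibitem{ABJ} J.-Ph. Anker, P. Bougerol and T. Jeulin, The infinite Brownian loop on a symmetric space, Rev. Mat. Iberoamericana 18 (2002).
\bibitem{B} P. Bougerol, The Matsumoto and Yor process and infinite dimensional hyperbolic space, S\'eminaire de Probabilit\'es XLVII (2015); arXiv:1408.2108.
\bibitem{Ch} R. Chhaibi, Whittaker processes and Landau--Ginzburg potentials for flag manifolds, arXiv:1504.07321.
\bibitem{CD} R. Chhaibi and M. Defosseux, Matsumoto--Yor processes on Jordan algebras, arXiv:2412.06701.
\bibitem{DE} J. F. van Diejen and E. Emsiz, Wave functions for quantum integrable particle systems via partial confluences of multivariate hypergeometric functions, arXiv:2305.00791.
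\bibitem{HS} G. Heckman and H. Schlichtkrull, Harmonic Analysis and Special Functions on Symmetric Spaces, Academic Press, 1994.
\bibitem{H} S. Helgason, Groups and Geometric Analysis, Academic Press, 1984.
\bibitem{I} V. I. Inozemtsev, The finite Toda lattices, Comm. Math. Phys. 121 (1989).
\bibitem{MY} H. Matsumoto and M. Yor, An analogue of Pitman's $2M-X$ theorem for exponential Wiener functionals, Part I, Nagoya Math. J. 159 (2000).
\bibitem{NPP} E. K. Narayanan, A. Pasquale and S. Pusti, Asymptotics of Harish-Chandra expansions, bounded hypergeometric functions associated with root systems, and applications, Adv. Math. 252 (2014).
\bibitem{OC1} N. O'Connell, Directed polymers and the quantum Toda lattice, Ann. Probab. 40 (2012).
\bibitem{OC2} N. O'Connell, Interacting diffusions on positive definite matrices, Probab. Theory Related Fields 180 (2021); arXiv:1910.03389.
\bibitem{Op} E. M. Opdam, Harmonic analysis for certain representations of graded Hecke algebras, Acta Math. 175 (1995).
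\bibitem{OS} T. Oshima and N. Shimeno, Heckman--Opdam hypergeometric functions and their specializations, RIMS K\^oky\^uroku Bessatsu B20 (2010).
\bibitem{RV} B. Rider and B. Valk\'o, Matrix Dufresne identities, Int. Math. Res. Not. (2016); arXiv:1409.1954.
\bibitem{S1} B. Schapira, Contributions to the hypergeometric function theory of Heckman and Opdam: sharp estimates, Schwartz space, heat kernel, Geom. Funct. Anal. 18 (2008); arXiv:math/0605045.
\bibitem{S2} B. Schapira, The Heckman--Opdam Markov processes, Probab. Theory Related Fields 138 (2007); arXiv:math/0605020.
\bibitem{Sh} N. Shimeno, A limit transition from the Heckman--Opdam hypergeometric functions to the Whittaker functions associated with root systems, arXiv:0812.3773.
\end{thebibliography}

\end{document}
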